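\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand\one{\mathbf 1}
\newcommand\ee{\mathbf e}
\newcommand\EE{\mathbb E}
\newcommand\cp{\mathbin{\square}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{theoremMain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{\bf Gray codes with prescribed ends extending matchings\\ in polynomially many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-bit Gray code is a Hamiltonian path of the hypercube $Q_n$. The Ruskey--Savage conjecture says that every matching of $Q_n$ lies in a cyclic Gray code. For matchings whose edges have at most five different directions, this was proved with the aid of a computer. We prove it for all matchings with at most $n^{1/200}$ directions, provided that $n$ is large. The size of the matching is not restricted. For the same matchings we determine all pairs of vertices that can be prescribed as the ends of the code, which confirms a conjecture of Fink and Hotmar in this range.
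\end{abstract}

\section{Introduction}

An $n$-bit Gray code lists all vectors of $\{0,1\}^n$, each exactly once, changing one coordinate at a time. In other words, it is a Hamiltonian path of the hypercube $Q_n$. Much of the work on these codes asks how large a part of the path can be fixed in advance.

The ends of the path may be any two vectors at odd distance \cite{H}. Dvo\v r\'ak, Gregor and Koubek \cite{DGK} extended this fact to partitions of $Q_n$ into as many as $n-1$ paths with prescribed ends. Prescribing edges is harder. In 1993, Ruskey and Savage \cite{RS} asked whether every matching of $Q_n$, $n\ge2$, extends to a Hamiltonian cycle, and the question is still open. Fink answered it for perfect matchings \cite{F07} and showed that every matching extends to a $2$-factor \cite{F19}. Fink and M\"utze \cite{FM} extended every matching to a cycle through at least two thirds of the vertices. Hamiltonian extensions are also known for matchings of quadratic size \cite{DF,LW}.

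Another line of work allows matchings of exponential size but limits the number of their \emph{directions}, that is, of the coordinates changed by their edges. Wang and Wang \cite{WW} treated five directions under a bound on the size, and Fink and Hotmar \cite{FH} removed the bound. The latter authors also proposed a common setting for prescribed ends and prescribed edges, building on a theorem about perfect matchings \cite{GNS}. The edges of direction $j$ split into two \emph{half-layers}, according to the parity of the endvertex whose $j$-th coordinate is $0$. Let $M$ be a matching and let $\alpha,\beta$ be vertices at odd distance. Each of the following conditions rules out a Hamiltonian path between $\alpha$ and $\beta$ that contains $M$:
\begin{enumerate}[(C1)]
\item $M$ contains a half-layer that covers both $\alpha$ and $\beta$;
\item $\alpha\beta$ is an edge, $M$ contains all other edges of its half-layer, and $\alpha,\beta$ are covered by two distinct edges of $M$ of the same direction;
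\item $\alpha\beta\in M$.
\end{enumerate}
Fink and Hotmar conjectured that there is no other obstruction when $n\ge5$, and proved this for five directions. For $d$ directions their method needs a statement about $Q_d$ that implies the Ruskey--Savage conjecture in dimension $d$. They verified it by computer for $d=5$.

We show that no such input is needed, and that the number of directions may grow as a power of the dimension.

\begin{theoremMain}
There is $n_0$ such that the following holds for every $n\ge n_0$ and every matching $M$ of $Q_n$ with at most $n^{1/200}$ directions. If $\alpha,\beta$ are vertices at odd distance, then $M$ extends to a Hamiltonian path between $\alpha$ and $\beta$ if and only if none of {\rm(C1)--(C3)} holds. In particular, $M$ extends to a Hamiltonian cycle.
\end{theoremMain}

Thus for every $d$, both conjectures hold for matchings with $d$ directions as soon as $n\ge\max\{n_0,d^{200}\}$. We have not optimized the exponent. The proof relies on the unused directions, and it does not settle either conjecture for arbitrary matchings.

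Section~\ref{sec:prelim} collects notation and known results. The proof cuts $Q_n$ into small subcubes and covers each of them by paths that contain its part of $M$. To join these paths, we need adjacent subcubes to have path ends in the same places, at least on average. Section~\ref{sec:two} shows that this can be arranged for any two matchings, with room to spare (Proposition~\ref{prop:two}). Section~\ref{sec:constr} chooses the paths at random (Construction~\ref{constr}) and uses the spare room to set aside a subgraph called the hub. Section~\ref{sec:connect} joins the paths into longer paths that end in the hub, and then completes the code inside the hub.

\section{Preliminaries}\label{sec:prelim}

We write $x(i)$ for the $i$-th coordinate of a vertex $x$ of a hypercube, $\ee_i$ for the $i$-th unit vector, and $\oplus$ for addition modulo $2$. The translate of an edge $e$ by $\ee_i$ is $e\oplus\ee_i$. The \emph{parity} of $x$ is $\chi(x)=(-1)^{\sum_i x(i)}$, and $x$ is \emph{even} or \emph{odd} as $\chi(x)=1$ or $-1$. The two subcubes given by $x(j)=0$ and $x(j)=1$ are the \emph{$j$-halves}.

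A \emph{linear forest} is a set $L$ of edges that form vertex-disjoint paths. Isolated vertices count as paths. Every path has two \emph{ends}, which lie at the same vertex if the path has no edge. Thus a vertex $x$ carries $2-\deg_L(x)$ ends.

We write $\|\cdot\|$ for the maximum norm and $\one_S$ for the indicator function of $S$. For a real function $g$ on the edges, put $\partial g(x)=\sum_{e\ni x}g(e)$. A function $h$ on the vertices is \emph{balanced} if $\sum_x\chi(x)h(x)=0$.

\begin{lemma}\label{lem:easy}
Let $Q$ be a hypercube and $h$ a real function on its vertices.
\begin{enumerate}[\upshape(1)]
\item\label{easy:1} If $\Delta$ is a median of $h$, then $\sum_x|h(x)-\Delta|\le\sum_{xy\in E(Q)}|h(x)-h(y)|$.
\item\label{easy:2} If $h$ is balanced, then $h=\partial g$ for some $g$ with $\|g\|\le\|h\|$.
\item\label{easy:3} If $h$ is balanced and integral and $T$ is a spanning tree of $Q$, then $h=\partial g$ for an integral $g$ supported on $T$ with $\|g\|\le\sum_x|h(x)|$.
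\item\label{easy:4} If $Q$ has dimension at least $3$ and $K$ is a matching, then for some $j$ both $j$-halves remain connected after the edges of $K$ are deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
By the edge-isoperimetric inequality, at least $\min\{|S|,|V(Q)\setminus S|\}$ edges leave any set $S$ of vertices. Integrating over the level sets of $h$ gives (1). Orient all edges from even to odd vertices. Then $h=\partial g$ says that $g$ is a flow with net outflow $\chi h$. So (2) follows from the same inequality and the max-flow min-cut theorem, and (3) follows by routing the flow in $T$.

Suppose that a cube has a nonempty edge cut that is a matching. If $e$ lies in the cut, then so does the opposite edge of every $4$-cycle through $e$. Hence the cut contains all edges of one direction and covers all vertices. Consequently, if (4) fails for the first direction, then $K$ contains an edge of some direction $j$. The endvertices of this edge are not covered by edges of $K$ inside the $j$-halves, so (4) holds for $j$.
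\end{proof}

If $L$ is a Hamiltonian path of $Q_n$ between $\alpha$ and $\beta$, then for every direction $j$,
\begin{equation}\label{eq:flow}
\sum_{x:\,x(j)=0}\chi(x)\bigl(\deg_L(x)+\one_{\{\alpha,\beta\}}(x)\bigr)=0 .
\end{equation}
Let $H,H'$ be the half-layers of direction $j$. Every vertex is covered by exactly one of them. For any set $L$ of edges and $\chi(\alpha)\ne\chi(\beta)$, equation \eqref{eq:flow} says that
\begin{equation}\label{eq:flow2}
|L\cap H|-|L\cap H'|=t,
\end{equation}
where $t=1,0,-1$ if $H'$ covers two, one or none of $\alpha,\beta$, respectively. This explains the obstructions of \cite{FH}. Under (C1) the equation cannot hold. Under (C2) it forces a whole half-layer into $L$, and with it a path of length three between $\alpha$ and $\beta$. Condition (C3) is an obvious obstruction. We need the following converse.

\begin{lemma}\label{lem:flow}
Let $M$ be a matching of $Q_n$, $\chi(\alpha)\neq\chi(\beta)$ and $\alpha\beta\notin M$. Suppose that {\rm(C1)} and {\rm(C2)} fail for both half-layers of direction $j$. Then $M$ extends by edges of direction $j$ to a linear forest $L$ that satisfies \eqref{eq:flow} and in which $\alpha,\beta$ are ends of different paths.
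\end{lemma}

\begin{proof}
Exchanging $H$ and $H'$ if necessary, assume that $|M\cap H|-|M\cap H'|\le t$. Put $r=|H'\setminus M|$. An edge of direction other than $j$ joins a vertex covered by $H$ to a vertex covered by $H'$, and the latter has degree at most one in $M\cup H$. So $M\cup H$ consists of paths with at most three edges. Call $e\in H\setminus M$ \emph{forbidden} if
\begin{enumerate}[(a)]
\item $e=\alpha\beta$, or
\item $e$ contains a vertex of $\{\alpha,\beta\}$ that is covered by $M$, or
\item $e$ is the middle edge of a path of length three between $\alpha$ and $\beta$ in $M\cup H$.
\end{enumerate}
As long as we add to $M$ only edges of $H$ that are not forbidden, $\alpha$ and $\beta$ remain ends of different paths. Adding all of $H$ would raise the left side of \eqref{eq:flow2} to $r$. It therefore suffices to show that at most $r-t$ edges are forbidden. Note that (b) implies $r\ge1$.

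If $t=0$, then only (b) can occur, for at most one edge. If $t=-1$, then at most two edges are forbidden, and two only if (b) occurs. If $t=1$, then $r\ge1$ because (C1) fails, and only (c) can occur, for at most one edge. When it does, the edges of $H'$ at $\alpha$ and $\beta$ are not in $M$. Either they are distinct, or both equal $\alpha\beta$ and we use the failure of (C2). In both cases $r\ge2$.
\end{proof}

A graph is \emph{pairing-Hamiltonian} if for every partition $\Pi$ of its vertices into pairs, not necessarily adjacent, it has a perfect matching that forms a Hamiltonian cycle together with $\Pi$. This notion originates in Fink's proof \cite{F07}. We use the following known results.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}[\upshape(1)]
\item\label{known:1} {\rm\cite{BP}} If $T$ is a tree of maximum degree at most $r$, $r\ge3$, then the Cartesian product $T\cp C_r$ is Hamiltonian.
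\item\label{known:2} {\rm\cite[Theorem~5]{AAAHST}} The Cartesian product of a path with $Q_5$ is pairing-Hamiltonian.
\item\label{known:3} {\rm\cite{S}} For a bipartite graph and an integral $b$, the polytope $\{y\mid 0\le y\le1,\ \partial y\le b\}$ has integral vertices.
\item\label{known:4} {\rm\cite{Ho}} If $Y$ is a sum of independent random variables with values in intervals of lengths $c_i$, then $|Y-\EE Y|>t(\sum c_i^2)^{1/2}$ has probability at most $2\exp(-2t^2)$.
\item\label{known:5} {\rm(Local Lemma \cite{AS})} Suppose that each of finitely many events has probability at most $1/(4N)$ and is mutually independent of all but at most $N$ others, where $N\ge1$. Then with positive probability none of them occurs.
\end{enumerate}
\end{proposition}

Abreu et al.\ \cite{AMRZ} deduced from part (2) that the product of a connected graph with a large enough cube is pairing-Hamiltonian. We need a bound in terms of the degree.

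\begin{corollary}\label{cor:PH}
If $a\ge7$ and $\Gamma$ is a connected graph of maximum degree at most $2^{a-5}$, then $\Gamma\cp Q_a$ is pairing-Hamiltonian.
\end{corollary}

\begin{proof}
By part (1), $\Gamma\cp Q_{a-5}$ has a Hamiltonian path. Apply part (2) to this path.
\end{proof}

\section{Two matchings}\label{sec:two}

In this section $m\ge3$, $E=E(Q_m)$, and $D$ is a nonempty set of directions of $Q_m$. A matching is \emph{$D$-maximal} if it is maximal among the matchings with all directions in $D$. Let $\mathcal C(M)$ be the convex hull of the vectors $\deg_L$, where $L$ runs through the linear forests of $Q_m$ that contain $M$. Our aim is to show that any two of these polytopes still meet after each is slightly shrunk towards an arbitrary point of its own.

\begin{proposition}\label{prop:two}
There is an absolute constant $c_0\in(0,1)$ such that the following holds with $\rho=c_0m^{-6}$. If $M,M'$ are $D$-maximal matchings, $x\in\mathcal C(M)$ and $x'\in\mathcal C(M')$, then there are $y\in\mathcal C(M)$ and $y'\in\mathcal C(M')$ with
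$$\rho x+(1-\rho)y=\rho x'+(1-\rho)y' .$$
\end{proposition}

We begin with a fractional extension of $M$ that gives some weight to every edge. The idea of compensating an edge of $M$ by a parallel edge comes from the work on $2$-factors \cite{F19}. Put $\delta=2/(m(|D|+1))\ge m^{-2}$.

\begin{lemma}\label{lem:frac}
If $M$ is $D$-maximal, then there is $y\colon E\to[\delta,1]$ such that $\partial y=2-\deg_M$ and $y(e)=\delta$ for all $e\in M$.
\end{lemma}

\begin{proof}
For $i\in D$, let $N_i$ consist of
\begin{itemize}
\item the edges $e\oplus\ee_i\notin M$ with $e\in M$, and
\item the edges of direction $i$ that have an uncovered endvertex or join two distinct edges $e,e\oplus\ee_i$ of $M$.
\end{itemize}
Then $N_i\cap M=\emptyset$. A covered vertex has degree $0$ in $N_i$ if its edge of $M$ has direction $i$, and degree $1$ otherwise. An uncovered vertex $u$ has degree $2$, since $u\oplus\ee_i$ is covered. Therefore $\sum_{i\in D}\deg_{N_i}=(|D|+1)(2-\deg_M)-2$, and we may take $y=\bigl(2/m+\sum_{i\in D}\one_{N_i}\bigr)/(|D|+1)$.
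\end{proof}

We prove Proposition~\ref{prop:two} in dual form. Fix $M$, $M'$ and a real function $c$ on the vertices. Give each edge the weight $w(uv)=c(u)+c(v)$. For $F\subseteq E$ write $w(F)=w^+(F)-w^-(F)$, where $w^+$ and $w^-$ sum the positive and the negative parts of the weights. Put
$$K=M\cap M',\qquad A=M\setminus M',\qquad A'=M'\setminus M,\qquad W=\sum_{e\in E\setminus K}|w(e)|,$$
and $\psi=\chi c$. Then $w(uv)=\psi(u)-\psi(v)$ whenever $u$ is even.

\begin{lemma}\label{lem:twovalues}
There is a function $\psi_0$ with at most two values such that $\sum_v|\psi(v)-\psi_0(v)|\le6mW$.
\end{lemma}

\begin{proof}
For an edge $e=\{v,v\oplus\ee_i\}$ with $v(i)=0$, put $\theta(e)=\psi(v\oplus\ee_i)-\psi(v)$, so that $|\theta(e)|=|w(e)|$. If a $4$-cycle has opposite edges $e,e'$ and $f,f'$, then $|\theta(e)-\theta(e')|=|\theta(f)-\theta(f')|$. One of these two pairs misses $K$. Hence $|\theta(e)-\theta(e')|$ is at most the sum of $|w|$ over the edges of the cycle outside $K$.

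The edges of direction $i$ are the vertices of a cube of dimension $m-1$. Let $\Delta_i$ be a median of $\theta$ on this cube, $S_i=\sum|\theta(e)-\Delta_i|$, and let $W_i$ be the contribution of direction $i$ to $W$. Every edge lies in $m-1$ cycles of length four, so Lemma~\ref{lem:easy}\,\eqref{easy:1} gives $\sum_iS_i\le2(m-1)W$.

Let $j$ be a most frequent direction in $K$. For $i\ne j$, at least $2^{m-2}$ edges of direction $i$ lie outside $K$. Thus $2^{m-2}|\Delta_i|\le S_i+W_i$, and the sum of $|w|$ over all edges of direction $i$ is at most $3S_i+2W_i$. These bounds add up to at most $6mW$. Now apply Lemma~\ref{lem:easy}\,\eqref{easy:1} to $\psi$ in each $j$-half.
\end{proof}

\begin{lemma}\label{lem:dual}
There are linear forests $L\supseteq M$ and $L'\supseteq M'$ with $w(L)-w(L')\ge c_1m^{-6}W$, where $c_1>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\Phi$ be the maximum of $w(L)-w(L')$ and put $Z=w^+(A)+w^-(A')$. The numbers $\Phi,W,Z$ do not change if we exchange $M$ with $M'$ and replace $c$ by $-c$.

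Call $N\subseteq E\setminus M$ \emph{admissible} if $M\cup N$ has maximum degree at most two. To \emph{open} $M\cup N$ means to delete from each of its cycles a lightest edge of $N$. This leaves a linear forest that contains $M$.

Let $U$ be the set of vertices not covered by $M$. Call a vertex \emph{special} if it lies in $U$ or on an edge of $K$. Special vertices have degree at most one in $M\cup M'$. A cycle $C$ of $M\cup N$ contains equally many even and odd vertices of $U$, say $t$ of each. Let $t'=|K\cap C|$. Then $C$ has $t+t'$ special vertices of each parity, and counting degrees gives
\begin{equation}\label{eq:cycle}
w(N\cap C)=w(A\cap C)+w(K\cap C)+2\sum_{u\in U\cap V(C)}c(u),\qquad |N\cap C|=|M\cap C|+2t .
\end{equation}
In particular, if no cycle contains a special vertex, then opening loses weight at most $w^+(A)/2$.

\begin{claim}\label{cl:1}
$\Phi\ge Z/2$.
\end{claim}

Add to $M$ the edges of $A'$ of positive weight, and add to $M'$ the edges of $A$ of negative weight. The weights of the resulting graphs differ by $w(A)-w(A')+w^+(A')+w^-(A)=Z$. Opening the first graph costs at most $w^+(A)/2$. By symmetry, opening the second costs at most $w^-(A')/2$. This proves Claim~\ref{cl:1}.

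We may now assume that $W>0$ and $Z\le W/2$. Put $\Lambda=W/(4m^2)$.

\begin{claim}\label{cl:2}
Up to the above symmetry, there is an admissible $N^*$ with $w(N^*)\ge w(A')+\Lambda$.
\end{claim}

The function $y$ of Lemma~\ref{lem:frac} has total weight $2\sum_vc(v)-w(M)$. Set it to zero on $M$ and on all edges of negative weight. By Proposition~\ref{prop:known}\,\eqref{known:3}, there is an admissible $N^*$ with
$$w(M\cup N^*)\ge2\textstyle\sum_vc(v)-\delta w(M)+\delta w^-(E\setminus M).$$
Symmetrically, there is a set $N'$ admissible for $M'$ with
$$w(M'\cup N')\le2\textstyle\sum_vc(v)-\delta w(M')-\delta w^+(E\setminus M').$$
The right sides differ by exactly $\delta(W-Z)\ge2\Lambda$. So either $w(M\cup N^*)\ge w(M\cup M')+\Lambda$ or $w(M'\cup N')\le w(M\cup M')-\Lambda$. This proves Claim~\ref{cl:2}.

Opening $M\cup N^*$ could cost more than $\Lambda$, so we make only a part of the change from $A'$ to $N^*$.

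\begin{claim}\label{cl:3}
There is a linear forest $L\supseteq M$ with $w(L)\ge w(M\cup M')+c_2m^{-6}W-Z$, where $c_2>0$ is an absolute constant.
\end{claim}

At each vertex, pair as many edges of $N^*\setminus A'$ with edges of $A'\setminus N^*$ as possible. This splits the symmetric difference of $N^*$ and $A'$ into alternating trails. An end of an open trail is \emph{raising} if its edge belongs to $N^*$. Every vertex is a raising end at most twice. The \emph{gain} of a trail $T$ is $w(T\cap N^*)-w(T\cap A')$. It is at most $W$, and it is zero if $T$ is closed. Discard the trails whose gain is not positive. The others have total gain at least $\Lambda$.

Switching $A'$ along any family $\mathcal F$ of these trails gives a set $N$ whose degrees lie between those of $A'$ and $N^*$. So $N$ is admissible, and $w(N)-w(A')$ is the total gain of $\mathcal F$. A special vertex on a cycle of $M\cup N$ has had its degree increased, so it is a raising end of a trail of $\mathcal F$.

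If all raising ends in $\mathcal F$ have the same parity, then no cycle contains a special vertex. Hence we are done if there is such a family of total gain at least $\Lambda/4$. Otherwise the trails with an even raising end $s$ and an odd raising end $u$ have total gain at least $\Lambda/2$. The gain of such a trail is $g=\psi(s)-\psi(u)$.

There are at most $2^m$ such trails, so those with $g<2^{-m-3}\Lambda$ have total gain at most $\Lambda/8$. By Lemma~\ref{lem:twovalues}, those with $|\psi(s)-\psi_0(s)|>384m^3g$ have total gain at most $12mW/(384m^3)=\Lambda/8$. Discard both kinds. The remaining gains are covered by $O(m)$ intervals $[\gamma,1.05\gamma]$. For each such interval, the corresponding values $\psi(s)$ are covered by $O(m^3)$ intervals of length $0.05\gamma$. Hence there are $\gamma>0$ and a family $\mathcal F$ of total gain $\Omega(\Lambda/m^4)=\Omega(W/m^6)$ such that
\begin{itemize}
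\item every trail of $\mathcal F$ has gain at least $\gamma$, and
\item $\psi(s)-\psi(u)\le1.1\gamma$ for every even end $s$ and every odd end $u$ of any trails of $\mathcal F$.
\end{itemize}
Switch along $\mathcal F$ and consider a cycle $C$ of $M\cup N$. By \eqref{eq:cycle},
$$w(N\cap C)\le w^+(A\cap C)+1.1\gamma(2t+t').$$
Moreover, $(2t+t')/|N\cap C|\le\frac23(t+t')$. Indeed, the left side never exceeds $1$, it is at most $2/3$ for $(t,t')=(1,0)$, at most $1/2$ for $(t,t')=(0,1)$, and zero for $(t,t')=(0,0)$. So a lightest edge of $N\cap C$ weighs at most $w^+(A\cap C)+\frac34\gamma(t+t')$. The sum of $t+t'$ over all cycles is at most $|\mathcal F|$. Opening therefore loses at most $Z$ plus three quarters of the gain of $\mathcal F$. This proves Claim~\ref{cl:3}.

Finally, opening $M'\cup A$ with respect to $-w$ gives a linear forest $L'\supseteq M'$ with $w(L')\le w(M\cup M')+Z$. Thus $\Phi\ge c_2m^{-6}W-2Z$, and Claim~\ref{cl:1} yields $5\Phi\ge c_2m^{-6}W$.
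\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let $c_0=\min\{c_1,1\}/2$. The vectors $\rho(x-x')+(1-\rho)(y-y')$ with $y\in\mathcal C(M)$ and $y'\in\mathcal C(M')$ form a compact convex set. If it misses the origin, then some $c$ has a negative inner product with all its elements. We have $\langle c,\deg_L\rangle=w(L)$, and all forests involved contain $K$. Hence $\langle c,x-x'\rangle\ge-W$. By Lemma~\ref{lem:dual} we can choose $y,y'$ with $\langle c,y-y'\rangle\ge2\rho W$. The inner product is then at least $-\rho W+2\rho(1-\rho)W\ge0$, a contradiction.
\end{proof}

\section{Construction of paths}\label{sec:constr}

From now on $n$ is sufficiently large, $M$ is a matching of $Q_n$ with at most $n^{1/200}$ directions, $\chi(\alpha)\ne\chi(\beta)$, and none of (C1)--(C3) holds. All implied constants are absolute. Put
$$d=\lfloor n^{1/200}\rfloor,\qquad a=\lceil\log_2n\rceil+5,\qquad m=d+1+a,\qquad k=n-m,$$
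so that $m^{199}\le k\le m^{200}$. With $\rho$ from Proposition~\ref{prop:two}, put
$$\tau=\rho/8=\Theta(m^{-6}),\qquad J=m^{37},\qquad\eps=1/J .$$
Write $Q_n=G\cp Q_k$, where $G=Q_d\cp Q_1\cp Q_a$ is a copy of $Q_m$ and the set $D$ of directions of $Q_d$ contains all directions of $M$. The vertices $p$ of $Q_k$ are called \emph{positions}, and the copy of $G$ at $p$ is a \emph{slice}. The vertex $(v,p)$ lies \emph{over} $v$. Extend the part of $M$ in slice $p$ to a $D$-maximal matching $M_p$ of $G$.

Split $V(G)$ into four \emph{classes} according to the parity in $Q_d$ and the coordinate in $Q_1$. The \emph{twin} of a class is the other class with the same coordinate in $Q_1$. Every edge of $M_p$ joins a class to its twin.

The edges of $G$ that lie in $M_p$ for more than two thirds of the positions form a matching $K_0$. Choose a direction $j$ of $G$ for $K_0$ by Lemma~\ref{lem:easy}\,\eqref{easy:4}. The \emph{flow} of $L\subseteq E(G)$ is
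$$\varphi(L)=\sum_{v:\,v(j)=0}\chi(v)\deg_L(v).$$
Deleting an edge changes the flow by at most one. So the flows of the linear forests containing $M_p$ fill an interval of integers. Its length $r_p\le2^{m-1}$ is the \emph{range} of $p$. Note that $r_p=0$ if and only if $M_p$ consists of all edges of $G$ of direction $j$.

We distinguish two cases and define a set $X$ of $O(m^6)$ positions.
\begin{description}
\item[Saturated case.] Fewer than $10/\tau$ positions have positive range. Let $X$ contain these positions and the positions of $\alpha$ and $\beta$. Further, in each half-layer of $Q_n$ of direction $j$ choose two edges outside $M$, or all such edges if there are fewer than two, and add their positions to $X$.
\item[Unsaturated case.] At least $10/\tau$ positions have positive range. Let $X$ consist of the positions of $\alpha$ and $\beta$. For each $r=1,2,4,\dots,2^{m-1}$, split the positions $p\notin X$ with $r\le r_p<2r$ into \emph{groups} of size $2^{20m}$ and at most one smaller group. We call $r$ the \emph{scale} of these groups.
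\end{description}

\begin{construction}\label{constr}
Perform the following steps independently at every position $p$.
\begin{enumerate}[(i)]
\item Choose a linear forest $L_p\supseteq M_p$. With total probability $\rho=8\tau$ use one of these options.
\begin{itemize}
\item For each class $R$, with probability $\tau$, let $L_p=M_p$ and put all vertices of the slice outside $R$ into the \emph{hub}. Then $p$ is a \emph{hub position}.
\item With probability $\tau$ each, take a fixed forest of minimum flow or a fixed forest of maximum flow.
\item For each edge $e\notin M_p$ of $G$ and each $\sigma\in\{1,-1\}$, with probability $2^{-3m}$, call $p$ an \emph{$(e,\sigma)$-switch}. Let $L_p=M_p\cup\{e\}$ if $\sigma=\chi(p)$, and $L_p=M_p$ otherwise.
\item With the rest of the probability $8\tau$, which is at least $\tau$, let $L_p=M_p$.
\end{itemize}
Let $x_p$ be the mean of $\deg_{L_p}$ given that an option is used. For each edge $pp'$ of $Q_k$, Proposition~\ref{prop:two} gives $y_{pp'}\in\mathcal C(M_p)$ and $y_{p'p}\in\mathcal C(M_{p'})$ with
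$$z_{pp'}:=\rho x_p+(1-\rho)y_{pp'}=\rho x_{p'}+(1-\rho)y_{p'p}.$$
These vectors are fixed in advance. With the remaining probability $1-\rho$, pick a neighbor $p'$ of $p$ uniformly and take a random forest $L_p\supseteq M_p$ with mean degree vector $y_{pp'}$.
\item At every vertex of the hub, \emph{reserve} one end of a path of $L_p$. The ends that are not reserved are \emph{free}. If $p$ is a hub position with class $R$, then the free end over $v$ is a \emph{port} if either $v\in R$ and $v$ is covered by $M_p$, or $v$ lies in the twin of $R$ and is uncovered.
\item Choose a uniform \emph{label} $\lambda\in\{1,\dots,J\}$ for $p$, and orient each path of $L_p$ uniformly at random. A free end that is not a port has \emph{type} $(\lambda,\mathrm{in})$ if its path starts there, and $(\lambda,\mathrm{out})$ otherwise. Ports form one more type.
\item If $p$ lies in a group of size $\ell$, then \emph{mark} $p$ with probability $\min\{1,6m/(\tau\sqrt\ell)\}$, independently of the previous steps.
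\end{enumerate}
Let $B$ consist of $X$, the marked positions and the switches.
\end{construction}

Every vertex of $Q_n$ carries a port with probability exactly $\tau$. A port is the only free end at its vertex, and the other end of its path is reserved.

Fix $v\in V(G)$ and let $u_v(p)\le2$ be the number of free ends at $(v,p)$. Put
$$\nu_{pp'}=2-z_{pp'}(v)-4\tau,\qquad\nu_p=\frac1k\sum_{p'\sim p}\nu_{pp'},\qquad\omega_v(pp')=\frac{\tau+\nu_{pp'}}k .$$
The options with $L_p=M_p$ have probability at least $5\tau$, so $\tau\le\nu_{pp'}\le2$. Each vertex lies in the hub with probability $3\tau$. Hence $\EE u_v=\partial\omega_v$, and for each of the $2J$ labelled types the expected number of ends of this type at $(v,p)$ is $\nu_p/(2J)$.

We give a weight to each pair of free ends over $v$ at adjacent positions $p,p'$. The weight is $1/(\tau k)$ for two ports, it is $2J\nu_{pp'}/(k\nu_p\nu_{p'})$ if the two types are $(\lambda,\mathrm{out})$ and $(\lambda+1,\mathrm{in})$ for some $\lambda<J$, and it is zero otherwise. All weights are $O(m^{49}/k)$. Let $F_v(pp')$ be the total weight of the pairs at $p,p'$. Then
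\begin{equation}\label{eq:meanF}
\EE F_v(pp')=\frac{\tau+(1-\eps)\nu_{pp'}}k .
\end{equation}

For functions $h$ on the vertices and $g$ on the edges of $Q_k$, define
$$Ph(p)=\frac1k\sum_{i=1}^kh(p\oplus\ee_i),\qquad Pg(e)=\frac1k\sum_{i=1}^kg(e\oplus\ee_i).$$
Note that $P\partial=\partial P$.

\begin{lemma}\label{lem:typical}
Construction~\ref{constr} has an outcome with the following properties for all $v\in V(G)$.
\begin{enumerate}[\upshape(1)]
\item\label{t:1} $\|P(u_v-\partial\omega_v)\|\le m^{-91}$ and $\|P^m(u_v-\partial\omega_v)\|\le2^{-40m}$.
\item\label{t:2} $\|P\one_B\|\le m^{-91}$ and $\|P^m\one_B\|\le2^{-m}$. At most $2^{k-9m}$ positions are marked or lie in $X$. For all $e\notin K_0$ and $\sigma$, there are at least $2^{k-4m}$ positions that are $(e,\sigma)$-switches.
\item\label{t:3} Every group of scale $r$ and size $\ell>(6m/\tau)^2$ has at least $3m\sqrt\ell/\tau$ marked positions. The sum of $\chi(p)(\varphi(L_p)-\EE\varphi(L_p))$ over its unmarked positions has absolute value at most $2rm\sqrt\ell$.
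\item\label{t:4} Every position has at most $3\eps k$ neighbors with label $1$ or $J$.
\item\label{t:5} For every position $p$ and every type other than $(1,\mathrm{in})$ and $(J,\mathrm{out})$, an end of this type at $(v,p)$, if present, would have total weight within $\eps/2$ of $1$. In particular, at least $(1-\eps)\tau k$ neighbors of every position carry a port over $v$.
\item\label{t:6} $\|P(F_v-\omega_v)\|\le3\eps/k$.
\item\label{t:7} For every walk of length three in $Q_k$, there are at least $\frac23\tau^4k$ directions $i$ such that all positions of its translate by $\ee_i$ carry a port over $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we bound the entries of $P^m$. Fix positions $p,q$ at distance at most $m$ and take a random walk of $m$ steps from $p$. Call a step old if its direction has been used before or is one in which $p$ and $q$ differ. Given the past, a step is old with probability at most $2m/k$. A walk that ends at $q$ has at least $m/2$ old steps. Hence
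\begin{equation}\label{eq:Pm}
P^m(p,q)\le2^m(2m/k)^{m/2}\le2^{-100m}.
\end{equation}

Consider the following sums of independent random variables:
\begin{itemize}
\item the values of $Ph$ and $P^mh$, where $h$ is some $u_v$ or the indicator of the marked positions, of all switches, of the $(e,\sigma)$-switches, or of the positions with label $1$ or $J$;
\item the quantities in \eqref{t:3} and \eqref{t:5}, and the values of $PF_v$;
\item the counts in \eqref{t:7}, restricted to directions that the walk does not use.
\end{itemize}
Each sum depends on $\exp(O(m\log m))$ positions, and each position affects $\exp(O(m\log m))$ sums. Apply Proposition~\ref{prop:known}\,\eqref{known:4} with $t=m$, and then the Local Lemma. We obtain an outcome in which every sum is within $m(\sum c_i^2)^{1/2}$ of its mean. For $Ph$ this deviation is at most $2m/\sqrt k\le m^{-98}$. For $P^mh$ it is at most $2^{-40m}$ by \eqref{eq:Pm}. Properties \eqref{t:1}, \eqref{t:3}, \eqref{t:4} and \eqref{t:7} follow at once.

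The sums in \eqref{t:5} have mean $1$. They, and the values of $kPF_v$, deviate from their means by $O(m^{50}/\sqrt k)=o(\eps)$. Together with \eqref{eq:meanF}, this gives \eqref{t:5} and \eqref{t:6}.

It remains to verify \eqref{t:2}. A position is a switch with probability at most $m2^{-2m}$. A position in a group of size $2^{20m}$ is marked with probability $O(m^72^{-10m})$. There are at most $m$ smaller groups. One of size $\ell$ contributes $O(m^7\min\{\ell,k\}/\sqrt\ell)=O(m^7\sqrt k)$ to the expected number of marked neighbors of a position. Thus $\|P\one_B\|=O(m^8/\sqrt k)\le m^{-91}$. By \eqref{eq:Pm}, the smaller groups and $X$ contribute at most $2^{-70m}$ to any value of $P^m\one_B$. This gives the bound on $P^m\one_B$. Finally, $P^m$ preserves the sum of a function, so each of the sets we count has size within $2^{k-40m}$ of its mean. This bounds the number of marked positions. It also bounds the number of $(e,\sigma)$-switches, whose mean is at least $2^{k-3m}/3$ for $e\notin K_0$.
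\end{proof}

Fix such an outcome. The free ends over $v$ can be matched by edges of $Q_k$ only if $u_v$ is balanced. So far this holds only in expectation, and we use the positions of $B$ to make it exact. Remove their slices from the hub and cancel their reservations, ports and types.

\begin{lemma}\label{lem:balance}
The forests $L_p$ with $p\in B$ can be replaced so that
\begin{enumerate}[\upshape(1)]
\item the union $L$ of the forests of all slices is a linear forest that contains $M$, and $\alpha,\beta$ are ends of different paths of $L$;
\item after one end is reserved at $\alpha$ and one at $\beta$, every function $u_v$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
{\sc Step 1.} We achieve (1) and equation \eqref{eq:flow}, changing only positions that are marked or lie in $X$. The left side of \eqref{eq:flow} equals $\sum_p\chi(p)\varphi(L_p)$ plus a term from $\{-1,0,1\}$ that depends only on $\alpha$ and $\beta$.

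In the saturated case, let $M^X$ be the matching that agrees with $M$ in the slices of $X$ and consists of all edges of direction $j$ in the other slices. By the choice of $X$, it satisfies the assumptions of Lemma~\ref{lem:flow}. In the slices of $X$ use the forest given by that lemma. In all other slices both that forest and $L_p$ have flow zero, so \eqref{eq:flow} holds.

In the unsaturated case, note that $\sum_p\chi(p)\EE\varphi(L_p)=0$ because $z_{pp'}=z_{p'p}$. In each of the at most two slices of $X$, choose a forest containing $M_p$ whose flow is within $1$ of $\EE\varphi(L_p)$. Delete its edges at $\alpha$ and $\beta$ that are not in $M$. If $\alpha$ and $\beta$ are still joined by a path, delete an edge of this path that is not in $M$; there is one since (C3) fails. We have deleted at most five edges, and (1) holds. To obtain \eqref{eq:flow}, we must give $\sum_{p\notin X}\chi(p)\varphi(L_p)$ a certain integer value within $8$ of its mean.

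Positions of range zero contribute their mean. For any other position $p$, both extreme flows have probability at least $\tau$, so both are at distance at least $\tau r_p$ from $\EE\varphi(L_p)$. Consider a group of size $\ell$ and scale $r$. As we vary the forests at its marked positions, its contribution runs through all integers of an interval with integral endpoints. If $\ell\le(6m/\tau)^2$, then all its positions are marked, and the interval reaches at least $\tau\ell$ beyond the mean on both sides. Otherwise it reaches at least $3rm\sqrt\ell-2rm\sqrt\ell\ge8$ beyond the mean on both sides, by Lemma~\ref{lem:typical}\,\eqref{t:3}. The groups contain at least $8/\tau$ positions altogether, so the required value can be attained.

{\sc Step 2.} Reserve the ends at $\alpha$ and $\beta$, and put $I(v)=\sum_p\chi(p)u_v(p)$. The part of the hub in either $j$-half of $Q_n$ is invariant under translation in some direction of $Q_a$. So it has equally many even and odd vertices. By \eqref{eq:flow} and $\chi(\alpha)\ne\chi(\beta)$, the function $I$ is therefore balanced on each $j$-half of $G$.

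For every $h$ we have $\sum_p\chi(p)P^mh(p)=(-1)^m\sum_p\chi(p)h(p)$, and $\partial\omega_v$ is balanced. So Lemma~\ref{lem:typical}\,\eqref{t:1} gave $|I(v)|\le2^{k-40m}$ before any change was made. Since then at most $2^{k-9m}$ slices have changed. Hence $\sum_v|I(v)|\le2^{k-7m}$. Apply Lemma~\ref{lem:easy}\,\eqref{easy:3} in each $j$-half to a spanning tree that avoids $K_0$. We get $I=\partial g$, where $g$ is integral, vanishes on $K_0$, and satisfies $\|g\|\le2^{k-7m}$.

Toggling the edge $e$ in the forest of an $(e,\sigma)$-switch adds $\sigma$ to $I$ at both endvertices of $e$ and preserves (1). By Lemma~\ref{lem:typical}\,\eqref{t:2}, for $e\notin K_0$ more than $2^{k-7m}$ such switches are neither marked nor in $X$. For every $e$ with $g(e)\ne0$, toggle $|g(e)|$ of them, with $\sigma$ opposite to the sign of $g(e)$. Then $I=0$.
\end{proof}

\section{Connecting the paths}\label{sec:connect}

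In this section $L$, $u_v$, the hub and the ports refer to the state after Lemma~\ref{lem:balance}. Two free ends over the same vertex of $G$ are \emph{compatible} if their positions are adjacent and either one of them is a port, or their types are $(\lambda,\mathrm{out})$ and $(\lambda+1,\mathrm{in})$ for some $\lambda<J$.

Let $S_v$ be the set of positions that carry a port over $v$. Parts \eqref{t:2}, \eqref{t:5} and \eqref{t:7} of Lemma~\ref{lem:typical} show that every position has at least $\tau k/2$ neighbors in $S_v$. They also show that for every walk $x,q,q',y$ with $x,y\in S_v$ there are at least $\tau^4k/2$ directions $i$ for which the walk
\begin{equation}\label{eq:walk}
x,\quad x\oplus\ee_i,\quad q\oplus\ee_i,\quad q'\oplus\ee_i,\quad y\oplus\ee_i,\quad y
\end{equation}
lies in $S_v$.

\begin{lemma}\label{lem:match}
For every $v\in V(G)$, the free ends over $v$ can be partitioned into compatible pairs.
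\end{lemma}

\begin{proof}
The graph of compatible pairs is bipartite. By Proposition~\ref{prop:known}\,\eqref{known:3}, it suffices to give its edges nonnegative weights with total $1$ at every free end.

Start with the weights of Section~\ref{sec:constr}, omit the pairs that involve a position of $B$, and divide by $1+\eps$. By Lemma~\ref{lem:typical}\,\eqref{t:2}, the omission changes the values of $kPF_v$, and the total at any end outside $B$, by $O(m^{49-91})=o(\eps)$. Define the \emph{deficit} of a free end as $1$ minus its total weight. The deficit lies in $[0,1]$. It is at most $2\eps$ unless the position lies in $B$ or has label $1$ or $J$. So the deficits at the neighbors of any position add up to $O(\eps k)$.

For every free end that is not a port, distribute its deficit equally among its pairs with adjacent ports. Let $F(pp')$ be the resulting total weight of the pairs at $p,p'$, and put
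$$s=u_v-\partial F,\qquad\eta=\eps/\tau=\Theta(m^{-31}).$$
All free ends other than ports now have total weight $1$. The new weights add $O(\eta)$ to each port and to each value of $kPF$. Hence $s$ is supported on $S_v$, and by Lemma~\ref{lem:typical}\,\eqref{t:6},
\begin{equation}\label{eq:s}
\|s\|=O(\eta),\qquad\|P(\omega_v-F)\|=O(\eta/k).
\end{equation}

\setcounter{claim}{0}
\begin{claim}\label{cl:A}
$s=\partial g$ for a function $g$ on the edges of $Q_k$ with $\|g\|=O(\eta/k)$.
\end{claim}

Put $h=u_v-\partial\omega_v$. Then $s=h+\partial(\omega_v-F)$, and so
$$s=(s+Ps)-\partial P(\omega_v-F)+\sum_{i=1}^{m-1}(-1)^i\bigl(P^ih+P^{i+1}h\bigr)+(-1)^mP^mh .$$
For any function $f$ we have $f+Pf=\partial g_f$, where $g_f(pp')=(f(p)+f(p'))/k$. Thus the first two terms have the required form by \eqref{eq:s}. The function $u_v$ has changed only on $B$, so parts \eqref{t:1} and \eqref{t:2} of Lemma~\ref{lem:typical} give $\|P^ih\|\le\|Ph\|\le3m^{-91}$ for $i\ge1$, and $\|P^mh\|\le3\cdot2^{-m}$. The first bound takes care of the sum. By Lemma~\ref{lem:balance}, $h$ is balanced, and so is $P^mh$. Hence the second bound and Lemma~\ref{lem:easy}\,\eqref{easy:2} take care of the last term. This proves Claim~\ref{cl:A}.

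\begin{claim}\label{cl:B}
$s=\partial g'$ for a function $g'$ supported on the edges inside $S_v$ with $\|g'\|=O(\eta/(\tau^6k))$.
\end{claim}

Let $\pi_q$ be the uniform distribution on the neighbors of $q$ in $S_v$. By Claim~\ref{cl:A},
$$s=\sum_{q\in S_v}s(q)\bigl(\one_{\{q\}}+\pi_q\bigr)-\sum_{qq'\in E(Q_k)}g(qq')\bigl(\pi_q+\pi_{q'}\bigr).$$
The first sum is obtained by spreading $s(q)$ equally over the edges from $q$ to $S_v$. This puts $O(\eta/(\tau k))$ on each edge.

In the second sum, $\pi_q+\pi_{q'}$ is the average of $\one_{\{x\}}+\one_{\{y\}}$ over the neighbors $x\in S_v$ of $q$ and $y\in S_v$ of $q'$. If we give the edges of a walk \eqref{eq:walk} the values $1,-1,1,-1,1$ and apply $\partial$, we get $\one_{\{x\}}+\one_{\{y\}}$. Average this over the directions $i$ for which the walk lies in $S_v$. Each walk then has a coefficient of absolute value at most
$$O\Bigl(\frac\eta k\Bigr)\Bigl(\frac2{\tau k}\Bigr)^2\frac2{\tau^4k}=O\Bigl(\frac\eta{\tau^6k^4}\Bigr).$$
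A walk \eqref{eq:walk} is determined by one of its oriented edges, the place of this edge in the walk, and three further directions. So every edge is used $O(k^3)$ times. This proves Claim~\ref{cl:B}.

Add $g'$ to the weights of the pairs of ports. These weights were $\Theta(1/(\tau k))=\Theta(m^6/k)$, while $\|g'\|=O(m^5/k)$, so they stay positive. Every free end now has total weight $1$.
\end{proof}

\begin{lemma}\label{lem:hub}
The subgraph of $Q_n$ induced by the hub is pairing-Hamiltonian.
\end{lemma}

\begin{proof}
Fix any $v$. For each edge $qq'$ of $Q_k$, the walks \eqref{eq:walk} join all neighbors of $q$ in $S_v$ to all neighbors of $q'$ in $S_v$. Hence $S_v$ induces a connected subgraph. It consists of hub positions, and every position has a neighbor in it. So the hub positions induce a connected subgraph of $Q_k$ as well.

The hub induces a graph $\Gamma\cp Q_a$, where $\Gamma$ is an induced subgraph of $Q_d\cp Q_1\cp Q_k$. At a hub position, $\Gamma$ contains one copy of $Q_d$ and half of the other. This part is connected and comprises three quarters of $Q_d\cp Q_1$, so the parts at adjacent hub positions are joined by an edge. Thus $\Gamma$ is connected. Its maximum degree is at most $n\le2^{a-5}$, and Corollary~\ref{cor:PH} applies.
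\end{proof}

We can now assemble the Gray code.

\begin{theorem}\label{thm:path}
Let $n$ be sufficiently large, let $M$ be a matching of $Q_n$ with at most $n^{1/200}$ directions, and let $\chi(\alpha)\ne\chi(\beta)$. Then $M$ extends to a Hamiltonian path between $\alpha$ and $\beta$ if and only if none of {\rm(C1)--(C3)} holds.
\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{sec:prelim}. For sufficiency, add to $L$ one edge of $Q_n$ for each pair given by Lemma~\ref{lem:match}. In the resulting multigraph $L^+$, the vertices of the hub and $\alpha,\beta$ have degree one, and all other vertices have degree two.

Suppose that $L^+$ has a cycle, possibly of length two. It passes through whole paths of $L$, none of which has a reserved end. So it uses no port, and every path on it is followed, at its end of type $(\lambda,\mathrm{out})$, by a path with label $\lambda+1$. This is impossible for the largest label on the cycle. Hence $L^+$ is a linear forest.

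The path of $L$ with the reserved end at $\alpha$ lies in a slice of $B$. Its other end is free and has no type, so it is paired with a port. Therefore the path of $L^+$ that starts at $\alpha$ ends at a vertex $\alpha'$ of the hub. Similarly, the path that starts at $\beta$ ends at a vertex $\beta'$ of the hub. All other paths of $L^+$ have both ends in the hub.

Let $\Pi$ pair the two ends of each of these other paths, and also $\alpha'$ with $\beta'$. By Lemma~\ref{lem:hub}, the hub has a perfect matching $N$ that forms a Hamiltonian cycle with $\Pi$. Then $L^+\cup N$ is a Hamiltonian path of $Q_n$ between $\alpha$ and $\beta$, and it contains $M$.
\end{proof}

If $\alpha\beta$ is an edge whose direction does not occur in $M$, then none of (C1)--(C3) holds. Adding this edge to the path of Theorem~\ref{thm:path} gives the remaining part of the Main Theorem.

\begin{corollary}
For all sufficiently large $n$, every matching of $Q_n$ with at most $n^{1/200}$ directions extends to a Hamiltonian cycle.
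\end{corollary}

\begin{thebibliography}{99}

\bibitem{AMRZ} M.~Abreu, G.~Mazzuoccolo, F.~Romaniello, J.\,P.~Zerafa, The Pairing-Hamiltonian property in graph prisms, \emph{Discrete Math.} 348 (2025), 114441.

\bibitem{AAAHST} A.~Alahmadi, R.\,E.\,L.~Aldred, A.~Alkenani, R.~Hijazi, P.~Sol\'e, C.~Thomassen, Extending a perfect matching to a Hamiltonian cycle, \emph{Discrete Math. Theor. Comput. Sci.} 17(1) (2015), 241--254.

\bibitem{AS} N.~Alon, J.\,H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BP} V.~Batagelj, T.~Pisanski, Hamiltonian cycles in the Cartesian product of a tree and a cycle, \emph{Discrete Math.} 38 (1982), 311--312.

\bibitem{DF} T.~Dvo\v r\'ak, J.~Fink, Gray codes extending quadratic matchings, \emph{J. Graph Theory} 90 (2019), 123--136.

\bibitem{DGK} T.~Dvo\v r\'ak, P.~Gregor, V.~Koubek, Generalized Gray codes with prescribed ends, arXiv:1603.08827.

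\bibitem{F07} J.~Fink, Perfect matchings extend to Hamilton cycles in hypercubes, \emph{J. Combin. Theory Ser. B} 97 (2007), 1074--1076.

\bibitem{F19} J.~Fink, Matchings extend into 2-factors in hypercubes, \emph{Combinatorica} 39 (2019), 77--84.

\bibitem{FH} J.~Fink, V.~Hotmar, Matchings of five directions in hypercube extends to Hamilton cycles and paths with prescribed ends, arXiv:2501.19029.

\bibitem{FM} J.~Fink, T.~M\"utze, Matchings in hypercubes extend to long cycles, arXiv:2401.01769.

\bibitem{GNS} P.~Gregor, T.~Novotn\'y, R.~\v Skrekovski, Extending perfect matchings to Gray codes with prescribed ends, \emph{Electron. J. Combin.} 25(2) (2018), P2.56.

\bibitem{H} I.~Havel, On Hamiltonian circuits and spanning trees of hypercubes, \emph{\v Casopis P\v est. Mat.} 109 (1984), 135--152.

\bibitem{Ho} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

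\bibitem{LW} H.~L\"u, T.~Wu, Hamilton extendability of matchings in hypercubes, arXiv:2612.44476.

\bibitem{RS} F.~Ruskey, C.~Savage, Hamilton cycles that extend transposition matchings in Cayley graphs of $S_n$, \emph{SIAM J. Discrete Math.} 6 (1993), 152--166.

\bibitem{S} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{WW} S.~Wang, F.~Wang, A kind of matchings extend to Hamiltonian cycles in hypercubes, \emph{RAIRO Oper. Res.} 58 (2024), 5237--5254.

\end{thebibliography}

\end{document}
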